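\documentclass{ws-procs9x6}
\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bel}[1]{\be\label{#1}}
\newcommand{\eref}[1]{(\ref{#1})}
\def\tr{{\rm tr}\,}
\def\half{\frac12}
\def\KK{{\mathcal K}}
\def\EE{{\mathcal E}}
\def\MM{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\SS{{\mathcal S}}

\title{THE FIXED POINTS OF WESS-ZUMINO MODELS, TO ALL ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstracts{
Wess-Zumino models with any number of fields and any cubic
superpotential are studied in $4-\epsilon$ dimensions, to all orders
in $\epsilon$. At a fixed point the full cubic vertex is shown to be
local. This leads to a classification of the fixed points into
finitely many compact conformal manifolds, to an algebraic rule for
the endpoint of every flow, and to the Zamolodchikov metric. The
volume of the line of fixed points through the XYZ model, and of its
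analogues with more fields, is found in closed form. Every one-loop
fixed point survives, and there are further ones which can be resolved
only at arbitrarily high loop order.
}

\section{Introduction}

These notes are about where the renormalization group takes a
supersymmetric theory of chiral fields.

In his TASI 2001 lectures, Strassler argued that the three-dimensional
model with superpotential $hXYZ+y(X^3+Y^3+Z^3)$ has a complex line of
fixed points. He had to assume that one point on the line exists, and
he could not say where the line lies. Green, Komargodski, Seiberg,
Tachikawa and Wecht (2010) later described any such ``conformal
manifold'' {\it near} a fixed point which is already known. Baggio,
Bobev, Chester, Lauria and Pufu (2017) studied the three-field model
globally, finding operator dimensions to four loops and the metric to
two, and they posed the case of more fields as a problem.

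I will treat any number of fields and any cubic superpotential, to all
orders in the $\epsilon$ expansion. The starting point is a
strengthened nonrenormalization theorem: at a fixed point, the full
cubic vertex does not depend on momentum. It turns the fixed-point
condition into a D-term equation on the space of couplings. From that
equation we will find all the fixed points, and learn which one is
reached from a given superpotential. Then we will see that the
Zamolodchikov metric is a K\"ahler quotient, and compute its volume.
The area of Strassler's line will turn out to be
\bel{area}
{\rm Area}={d(d-1)\over 24\pi^d}\,
\Gamma\Big({d-1\over3}\Big)\Gamma\Big({2d-2\over3}\Big)
\sin{\pi(4-d)\over6}\ .
\ee
Although derived near $d=4$, this gives the known exact answer in
$d=2$.

Several tools from invariant theory are borrowed. They are stated
where they are needed, and the sources are collected at the end.

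\section{The Model}

\subsection{Couplings and field redefinitions}

Take $N$ chiral superfields in $d=4-\epsilon$ dimensions, with
$W\propto\frac16Y_{ijk}\Phi_i\Phi_j\Phi_k$. Put $\eta=\epsilon/2$,
and write the dimension of a field as $\Delta=1-\eta+\gamma$. (This
$\gamma$ is half of Strassler's.)

A field redefinition $g\in GL(N)$ acts on all three indices of $Y$,
giving $gY$. Its infinitesimal form is
$$
(A\cdot Y)_{ijk}=A_{il}Y_{ljk}+A_{jl}Y_{ilk}+A_{kl}Y_{ijl}\ .
$$
If $A$ is hermitean with eigenvalues $a_i$, I will say that the monomial
$\Phi_i\Phi_j\Phi_k$, in the eigenbasis, has {\it weight}
$a_i+a_j+a_k$. Define
\bel{mzero}
\langle Y',Y\rangle=\frac16\bar Y'_{ijk}Y_{ijk}\ ;\qquad
m_0(Y)_{ij}=\half Y_{ikl}\bar Y_{jkl}\ ,
\ee
so that $\tr Am_0=\langle Y,A\cdot Y\rangle$.

By the usual nonrenormalization theorem, the physical coupling runs
with $t=-\ln\mu$ according to
\bel{flow}
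{dY\over dt}=\eta Y-\gamma(Y)\cdot Y\ ,
\ee
where $\gamma(Y)$ is hermitean. At one loop $\gamma=m_0$, once a factor
of $4\pi$ is absorbed into $Y$. At a fixed point
$\gamma\cdot Y=\eta Y$: every monomial in $W$ has dimension $d-1$.

Given $\gamma$, let $\EE_\gamma$ be the vector space of all $Y$ with
$\gamma\cdot Y=\eta Y$. Let $G_\gamma$ be the group of redefinitions
commuting with $\gamma$, with one general linear factor for each
eigenspace, and let $U_\gamma$ be its unitary subgroup.

\subsection{Ground rules}

I use the standard perturbative framework. The theory is continued in
$d$ by dimensional reduction, so spinors keep two components, and
divergences are governed by supergraph power counting. A fixed point is
a scale-invariant solution of the Schwinger-Dyson equations with small
$Y$ and $\gamma$. Fixed points related by a field redefinition will be
identified.

The equations will be expanded in skeleton graphs. A statement holds
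``to all orders'' if it holds when this expansion is cut off at any
finite order, for all $\eta>0$ below a bound which may depend on that
order and on $N$.

\section{Perturbation Theory at a Fixed Point}

\subsection{Skeleton graphs}

Let $z=(y,\theta)$ and $\bar z=(\bar y,\bar\theta)$ be chiral and
antichiral points of Euclidean superspace. Take $\theta$ to be a row
and $\bar\theta$ a column, with $\sigma^\mu=(1,i\vec\sigma)$ and
$\bar\sigma^\mu=(1,-i\vec\sigma)$ restricted to $d$ directions. At a
fixed point we can use $G_\gamma$ to normalize the {\it full}
propagators as
$$
\langle\Phi_i(z)\bar\Phi_j(\bar z)\rangle
={\delta_{ij}\over (X^2)^{\Delta_i}}\ ;\qquad
X^\mu=y^\mu-\bar y^\mu+\theta\sigma^\mu\bar\theta\ .
$$
The Grassmann measure is chosen so that $\int d^2\theta\,d^2\bar\theta$
acts on a function of $X$ as $\nabla^2$. With these fields I write
\bel{norm}
W={1\over\sqrt{4\pi^d}}\ \frac16Y_{ijk}\Phi_i\Phi_j\Phi_k\ .
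\ee

Since the propagators are full, we must omit self-energy insertions.
Call a vacuum graph $\Gamma$ a {\it skeleton} if it stays connected
when any two lines are cut. It has $n$ chiral and $n$ antichiral
vertices, and each line joins one of each kind. The dimensions on the
three lines at any vertex add up to $d-1$. The graphs for the full
one-particle-irreducible $\bar\Phi^3$ vertex are obtained by deleting
one chiral vertex $v$, together with its lines, from a skeleton.

These vertex graphs are finite. A divergence would require a local
counterterm $\int d^4\theta\,(\cdots)$, which near four dimensions can
contain at most two fields, and a skeleton has no subgraph with so few
legs. Nor are there infrared divergences at generic external momenta.
The graphs are therefore analytic in $d$ and in the exponents of the
lines, near their free four-dimensional values.

\subsection{The vertex is local}
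\label{subsec:local}

A finite three-point graph would normally be a complicated function of
ratios of momenta. Here it is a constant.

{\it Delete a chiral vertex $v$ from a skeleton. Hold fixed its three
antichiral neighbors, and integrate over all other vertices. The result
is a number $c(\Gamma,v)$ times superspace delta functions which set
the held points equal. If a fourth antichiral vertex is also held
fixed, it too is set equal to the others.}

For $n=1$ there is nothing to show. For $n>1$, consider the special
supersymmetry transformation
$$
\delta\bar\theta=(\bar\sigma\cdot\bar y)\,\xi\ ;\quad
\delta\bar y=0\ ;\quad
\delta y^\mu=-\theta\sigma^\mu(\bar\sigma\cdot y)\,\xi\ ;\quad
\delta\theta=(d-2)(\theta\xi)\,\theta\ .
$$
We must check that it works for general $d$. Substituting
$y-\bar y=X-\theta\sigma\bar\theta$,
$$
\delta X^\mu=-\theta\sigma^\mu(\bar\sigma\cdot X)\xi
+(\theta\sigma^\mu\bar\sigma_\nu\xi)(\theta\sigma^\nu\bar\theta)
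+(d-2)(\theta\xi)(\theta\sigma^\mu\bar\theta)\ .
$$
Because $\theta_\alpha\theta_\beta\propto\epsilon_{\alpha\beta}$, the
middle term equals
$(\theta\xi)(\theta\sigma_\nu\bar\sigma^\mu\sigma^\nu\bar\theta)$.
Since $\sigma_\nu\bar\sigma^\mu\sigma^\nu=(2-d)\sigma^\mu$, it cancels
the last term. Thus $\delta X^2=-2(\theta\xi)X^2$, and a propagator is
multiplied by $1+2\Delta\,\theta\xi$. The antichiral measure is
invariant, while the Jacobian of the chiral one is
$$
1+{\partial\,\delta y^\mu\over\partial y^\mu}
-{\partial\,\delta\theta_\alpha\over\partial\theta_\alpha}
=1-d\,\theta\xi-(d-2)\,\theta\xi\ .
$$
Altogether each chiral vertex contributes a variation
\bel{variation}
2\,(\Delta_1+\Delta_2+\Delta_3-d+1)\,\theta\xi\ ,
\ee
which vanishes at a fixed point.

Could this zero multiply a divergence? Give the lines generic
exponents, so that the integrals are analytically regulated and there
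are no surface terms. The variation of the graph is then a sum of
graphs with one insertion of \eref{variation}. But $\theta\xi$ is just
a background chiral superfield, so the ultraviolet power counting is
unchanged. The inserted operator has dimension $d-\half$, and it could
cause an infrared divergence only by correlating with an operator of
dimension $\half$ or less, of which there are none. So there are no
poles, and the variation goes to zero with the regulator.

Now let $k=3$ or $4$ be the number of held points. Every $\theta$ in
the integrand comes with a $\bar\theta$. We integrate over $n-1$ chiral
and $n-k$ antichiral vertices, so the result has degree $2(k-1)$ in the
remaining $\bar\theta$'s. By ordinary supersymmetry it depends only on
the differences $\bar\theta_{a1}=\bar\theta_a-\bar\theta_1$, which have
exactly $2(k-1)$ components. It is therefore
$$
u(\bar y_{21},\dots,\bar y_{k1})\prod_{a=2}^k\delta^2(\bar\theta_{a1})
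$$
for some distribution $u$. Invariance under
$\delta\bar\theta_{a1}=(\bar\sigma\cdot\bar y_{a1})\xi$ requires
$\bar y_{a1}^\mu u=0$ for every $a$ and $\mu$. So the Fourier transform
of $u$ is constant, as claimed. Integrating over the fourth point shows
that the constant is the same for $k=3$ and $k=4$. The conjugate
argument applies when an antichiral vertex is deleted.

There is a useful consequence. Cut one line of $\Gamma$, of dimension
$\Delta$, joining $v$ to $w$. This gives a self-energy graph, which
converges if the cut line has $\gamma>0$. If we first do the integrals
in the subgraph without $v$, that subgraph collapses to a point, and we
get $c(\Gamma,v)/(X^2)^{d-1-\Delta}$. Starting from the other end gives
the same thing with $c(\Gamma,w)$. So these constants are equal when
all the $\gamma$'s are positive, and by analyticity in general. Since
$\Gamma$ is connected, {\it there is a single number $c(\Gamma)$,
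whichever vertex is deleted and whichever line is cut.}

\subsection{The fixed-point equation}

We can now assemble the graphs into one real, $U_\gamma$-invariant
function on $\EE_\gamma$:
\bel{Kdef}
\KK(Y)=\sum_{\Gamma}{1\over|{\rm Aut}\,\Gamma|}\sum_{\rm indices}
c(\Gamma)\prod Y\prod\bar Y\ =\ |Y|^2+{\rm order}\,(|Y|^6)\ .
\ee
Here $c(\Gamma)$ depends on the dimensions of the lines, and I have
absorbed into it the factor $(4\pi^d)^{1-n}$. There is no skeleton with
$n=2$. Deleting a vertex in all possible ways is the same as
differentiating, so the full chiral vertex is the constant tensor $V$
with
$$
\langle\delta Y,V\rangle=\delta\bar Y\,{\partial\KK\over\partial\bar Y}\ .
$$

The exact self-energy consists of one full vertex, two full propagators
and one bare vertex. It is therefore
$$
\Sigma_{ij}={m(Y)_{ij}\over4\pi^d\,(X^2)^{d-1-\Delta_i}}\ ;\qquad
m(Y)_{ij}=\half V_{ikl}\bar Y_{jkl}\ .
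$$
The matrix $m$ commutes with $\gamma$. For hermitean $A$ commuting with
$\gamma$, the invariance of $\KK$ gives
\bel{moment}
\tr A\,m(Y)=\langle A\cdot Y,V\rangle
={d\over ds}\KK(e^{sA/2}Y)\Big|_{s=0}\ .
\ee
In other words, $m$ is the D-term, or moment map, belonging to the
K\"ahler potential $\KK$.

Dyson's equation for the scalar propagator is
$p^2G(p)[Z_0+\Sigma(p)]=1$, where $Z_0$ is the bare kinetic term. When
$\gamma\neq0$, scale invariance requires $Z_0=0$. Using
$$
\int d^dx\,{e^{ipx}\over(x^2)^a}=
\pi^{d/2}\,{\Gamma(\frac d2-a)\over\Gamma(a)}\Big({p^2\over4}\Big)^{a-d/2}
$$
for $a=\Delta$ and $a=d-1-\Delta$, we find
$m\,\Gamma(\gamma)\Gamma(1-\gamma)=\Gamma(\Delta)\Gamma(d-1-\Delta)$.
When $\gamma=0$ the corresponding block of $m$ must vanish, or else
$\Sigma(p)$ would contain a logarithm. So define $f$ by $f(0)=0$ and
\bel{fdef}
f'(\gamma)={\Gamma(1-\eta+\gamma)\,\Gamma(2-\eta-\gamma)\over
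\Gamma(\gamma)\,\Gamma(1-\gamma)}\ .
\ee
{\it The fixed points are the solutions of}
\bel{master}
\gamma\cdot Y=\eta Y\ ;\qquad m(Y)=f'(\gamma)\ .
\ee
Given a solution, the skeleton expansion supplies all the other
correlators. The second equation is a D-term condition whose
Fayet-Iliopoulos term is known exactly.

If $A$ generates a flavor symmetry commuting with $\gamma$, then
$A\cdot Y=0$, and \eref{moment} and \eref{master} give
\bel{extrem}
\tr A\,f'(\gamma)=0\ .
\ee
Now $-\pi f'/\Gamma(d-1)$ is the derivative of the function $\tilde F$
which Giombi and Klebanov (2014) proposed should be extremized in any
dimension. So we have derived their proposal, for these models, to all
orders.

We will need one property of $f$. In terms of the digamma function, the
logarithmic derivative of \eref{fdef} is
$$
[\psi(1-\gamma)-\psi(\gamma)]-[\psi(2-\eta-\gamma)-\psi(1-\eta+\gamma)]\ .
$$
This is positive for $0<\gamma<\half$, because $\psi'$ decreases. Hence
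{\it $f$ is strictly convex on $[0,\eta]$}, for all $3\le d<4$.

\subsection{Some checks}

The first correction in \eref{Kdef} is the nonplanar graph with $n=3$.
In $d=4$ it has $c=6\zeta(3)$, the finite correction to the vertex
found by Jack, Jones and West (1991). It enters $V$ with symmetry
factor $\half$ and so enters $m$ with coefficient $\frac32\zeta(3)$.
This is the known nonplanar term in the three-loop anomalous dimension.

Ferreira and Gracey (1997) computed skeleton self-energies for
$W=S\sum_i\Phi_i^2$, with many $\Phi_i$, in any $d$. They found that
the nonplanar graph cancels from the anomalous dimensions, as
\eref{extrem} demands. For the next skeleton, the cube, their $S$ and
$\Phi$ self-energies agree at low orders but differ at $\zeta(7)$.
There I disagree with them. Their answer is singular in $d=3$, where
$F$-maximization gives a finite one. The cause appears to be their
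reduction of the spinor algebra to three factors of $\nabla^2$, which
is exact only at zero external momentum. That suffices for the
logarithmically divergent $\Phi$ graph, but not for the $S$ graph.

Their $\Phi$ graph gives a test of locality. It measures the vertex with
zero momentum on a $\Phi$ leg, and in $d=3$ their formula gives
$c=\pi^3$. Put zero momentum on the $S$ leg instead. The three factors
of $-\nabla^2$ then give $(4\pi)^2(-2)$, and four star-triangle
integrations give $(-2\pi)(\pi^3)^3$. Dividing by $(4\pi^3)^3$, we get
$\pi^3$ again.

\section{Finding the Fixed Points}

\subsection{Removing the higher skeletons}
\label{subsec:remove}

We cannot compute all the $c(\Gamma)$, but we will not need to. Write
$\tau=f'(\gamma)$, and compare \eref{master} with the simpler equations
\bel{simple}
\gamma\cdot Y=\eta Y\ ;\qquad m_0(Y)=\tau\ .
\ee
{\it Every fixed point has $0\le\gamma\le\eta$. An orbit of $G_\gamma$
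contains a solution of \eref{master} if and only if it contains a
solution of \eref{simple}. In either case the solution is unique up to
$U_\gamma$.}

To prove this, first switch off $\KK-|Y|^2$ smoothly between $|Y|=r$
and $|Y|=2r$, where $r$ is small and independent of $\eta$. Then
$\KK-|Y|^2$ is bounded, and the complex Hessian $\KK_{I\bar J}$ is
everywhere within order $r^4$ of the flat metric. Since
$\KK(e^{sA/2}Y)$ does not depend on the imaginary part of $s$,
\bel{convex}
{d^2\over ds^2}\KK(e^{sA/2}Y)\Big|_{s=0}
=\KK_{I\bar J}\,(A\cdot Y)^I\,\overline{(A\cdot Y)^J}\ ,
\ee
which is positive unless $A\cdot Y=0$.

Let $A$ project onto an eigenspace of $\gamma$. Then $\KK(e^{sA/2}Y)$
is convex, and bounded as $s\to-\infty$, so its slope is nonnegative.
By \eref{moment} and \eref{master}, $\gamma\ge0$. A field with
$\gamma>0$ must appear in some monomial, of weight $\eta$, so
$\gamma\le\eta$. Also $\tr m=3|Y|^2[1+{\rm order}\,(r^4)]$, so all
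solutions have $|Y|^2$ of order $\eta$. The cutoff has therefore
neither added nor removed any.

Now define, for $g\in G_\gamma$,
\bel{Psi}
\Psi(g)=\KK(gY)-\tr\tau\ln(g^\dagger g)\ .
\ee
The second term is a sum of logarithms of determinants, so it is
additive under multiplication. Along the curve $e^{sA/2}g$, the
function $\Psi$ is convex, with initial slope $\tr A[m(gY)-\tau]$. Its
minima are therefore precisely the solutions. If $Y$ and $e^{A/2}Y$ are
both solutions, the slope vanishes at both ends, and \eref{convex}
forces $A\cdot Y=0$. This proves uniqueness. The same holds with
$|Y|^2$ in place of $\KK$.

Suppose $Y$ solves one of the two problems. Let $\SS$ be the space of
hermitean generators of $G_\gamma$ with $A\cdot Y=0$, and let $K$ be the
compact group generated by $i\SS$. We have $\tr A\tau=0$ on $\SS$, so
both versions of $\Psi$ are invariant under right multiplication by the
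complexification $K_{\bf C}$. Both are also invariant under left
multiplication by $U_\gamma$. Mostow's decomposition says that
$G_\gamma=U_\gamma\exp(\SS^\perp)K_{\bf C}$, with $\SS^\perp$ the
orthogonal complement among hermitean generators. So we need only
minimize over $\SS^\perp$.

For the problem which $Y$ solves, $\Psi(e^{sA/2})$ has zero slope at
$s=0$ and is strictly convex, for each unit $A\in\SS^\perp$. By
compactness its slope at $s=1$ exceeds some $b>0$. Hence
\bel{growth}
\Psi(e^{A/2})\ge b\,|A|-{\rm const}\qquad(A\in\SS^\perp)\ .
\ee
The other version of $\Psi$ differs by a bounded function. It therefore
obeys \eref{growth} too, and attains its minimum. This completes the
proof.

\subsection{The conformal manifolds}
\label{subsec:manifolds}

Equation \eref{simple} is a standard problem in invariant theory. Call
$Y\in\EE_\gamma$ {\it semistable} if $\tr A\tau\ge0$ for every
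hermitean $A$ which commutes with $\gamma$ and gives all the monomials
of $Y$ nonnegative weight. We will use the following theorem.\footnote{
For rational $\tau$ see King (1994), building on Kempf and Ness (1979);
for real $\tau$ see Heinzner and Loose (1994) and Teleman (2004).
Semistability involves finitely many rational linear inequalities on
$\tau$, so some rational $\tau$ has the same semistable points and the
same quotient. The quotient is projective because $G_\gamma$ contains
the overall rescalings, and so has no nonconstant invariant polynomial.}

{\it The closure of $G_\gamma Y$ contains a solution of \eref{simple}
if and only if $Y$ is semistable, and that solution is unique up to
$U_\gamma$. If there are solutions, then modulo $U_\gamma$ they form an
irreducible projective variety,}
\bel{Mgamma}
\MM_\gamma=\EE_\gamma/\!/_\tau\,G_\gamma\ .
\ee

Combining this with Sec.~\ref{subsec:remove}, we learn that {\it to all
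orders, the fixed points with a given spectrum $\gamma$ form the compact
connected variety $\MM_\gamma$.} This is a global statement, and it
includes the singular points.

For $\gamma=\eta/3$, \eref{Mgamma} is Mumford's moduli space of cubic
hypersurfaces in ${\bf CP}^{N-1}$. Its dimension for $N\ge3$ is
$N(N-1)(N-2)/6$, as Baggio {\it et al.}\ anticipated. For $N=3$ it is
Strassler's line, and for $N=4$ it is the weighted projective space
${\bf P}(1,2,3,4,5)$.

\subsection{Which fixed point?}
\label{subsec:which}

It remains to say which spectra occur, and which fixed point belongs to
a given $Y$. We cannot simply extremize over the symmetries of $Y$,
since some couplings may flow to zero and leave accidental symmetries
behind.

Call a hermitean matrix $\gamma$ {\it allowed} for $Y$ if every
monomial of $Y$ has weight {\it at least} $\eta$. This means that no
term in $W$ would be relevant. Call $\tr f(\gamma)$ its {\it cost}.
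For convenience, continue $f'$ outside $[0,\eta]$ with unit slope, so
that $f$ is strictly convex everywhere. Here is the rule.

{\it Choose an allowed $\gamma$ of least cost. Discard the monomials of
$Y$ with weight greater than $\eta$, leaving $Y_0$. Then $Y_0$ is
semistable, and so determines a fixed point $Y_*\in\MM_\gamma$. This
fixed point is independent of the choice made. Every fixed point arises
in this way, and for each $N$ only finitely many spectra occur.}

We begin with three remarks. First, being allowed depends only on the
nested subspaces spanned by the fields with $\gamma_i\ge a$. A
redefinition $g$ carries these to new nested subspaces, which define a
hermitean matrix with the same spectrum, allowed for $gY$. So the least
cost $C(Y)$ is invariant under $GL(N)$. Second, being allowed is
preserved under limits of the pair $(Y,\gamma)$. Third, we may raise
negative eigenvalues to $0$, and then lower those above $\eta$ to
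$\eta$; this keeps $\gamma$ allowed and reduces the cost. Since
$\eta/3$ is always allowed, the minimum exists and has
$0\le\gamma\le\eta$.

{\it Step one: if $(Y,\gamma)$ solves \eref{simple}, then $\gamma$ is
the only allowed matrix of least cost.} Let $\gamma'$ be allowed. Then
$$
\tr f(\gamma')-\tr f(\gamma)\ \ge\ \tr f'(\gamma)(\gamma'-\gamma)
\ =\ \langle Y,\gamma'\cdot Y\rangle-\eta|Y|^2\ \ge\ 0\ .
$$
The two sides of the first inequality differ by
$$
\sum_{a,b}|\langle a'|b\rangle|^2\,
[f(\gamma'_a)-f(\gamma_b)-f'(\gamma_b)(\gamma'_a-\gamma_b)]\ ,
$$
summed over the eigenvectors of $\gamma'$ and $\gamma$. By strict
convexity this is positive unless $\gamma'=\gamma$. In particular, the
rule assigns each fixed point to itself.

{\it Step two: $Y_0$ is semistable.} Let $A$ commute with $\gamma$ and
give the monomials of $Y_0$ nonnegative weight. The other monomials of
$Y$ have $\gamma$-weight strictly above $\eta$, so $\gamma+sA$ is
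allowed for small $s>0$. Its cost cannot be lower, and thus
$\tr A\tau\ge0$. The resulting solution $Y_*$ has cost $C(Y)$. It lies
in the closure of $GL(N)Y$, because
$Y_0=\lim_{s\to\infty}e^{s(\eta/3-\gamma)}Y$.

{\it Step three: any solution $(Y',\gamma')$ of \eref{simple} in the
closure of $GL(N)Y$, with cost at least $C(Y)$, is unitarily equivalent
to $Y_*$.} Let $g_nY\to Y'$. By Gram-Schmidt, $g_n=u_np_n$, where $u_n$
is unitary and $p_n$ preserves the nested subspaces of $\gamma$. Passing
to a subsequence and rotating $Y'$, we may assume $p_nY\to Y'$. Then
$\gamma$ is allowed for each $p_nY$, and hence for $Y'$. It costs no
more than $\gamma'$, so $\gamma'=\gamma$ by step one. Now keep only the
terms of weight $\eta$. This gives $l_nY_0\to Y'$, where
$l_n\in G_\gamma$ is the block-diagonal part of $p_n$. The theorem of
Sec.~\ref{subsec:manifolds} then identifies $Y'$ with $Y_*$.

Step three shows that the choice of $\gamma$ was immaterial. Finally,
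in its own eigenbasis $\gamma$ minimizes a strictly convex function,
subject to linear inequalities fixed by the list of monomials in $Y$.
There are finitely many such lists, and so finitely many spectra.

\subsection{Following the flow}

Does the renormalization group obey this rule? Weakly coupled
trajectories stay bounded, since by \eref{flow} $|Y|$ decreases once
$|Y|^2$ exceeds a multiple of $\eta$. The gradient formula of Jack and
Osborn (1990) provides a function which, at weak coupling, decreases
strictly along the flow except at fixed points. So all limit points of
a trajectory are fixed points. These are the only two properties we
need.

{\it A bounded trajectory starting at $Y$, whose limit points are fixed
points, ends at $Y_*$.}

Since the list of spectra is finite, the spectrum of $\gamma(t)$
converges, say to that of $\gamma_\infty$. By \eref{flow},
$Y(t)=e^{\eta t}h(t)Y$, where $dh/dt=-\gamma h$ and $h(0)=1$. Write
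$h=u\,e^{-tD}u'$, with $u,u'$ unitary and $D$ real and diagonal. The
logarithm of the norm of the $k$-th exterior power of $h$ grows no
faster than minus the sum of the $k$ lowest eigenvalues of $\gamma$.
With eigenvalues in increasing order, this says
$$
\sum_{i\le k}D_i(t)\ \ge\ {1\over t}\int_0^t dt'\,\sum_{i\le k}\gamma_i(t')\ ,
$$
with equality for $k=N$. So $D$ is bounded, and along some sequence of
times $D\to D_\infty$ and $u'\to u'_\infty$. The inequalities say that
$D_\infty$ is majorized by $\gamma_\infty$. As $f$ is convex,
$\tr f(D_\infty)\le\tr f(\gamma_\infty)$.

A monomial of $u'Y$ with $D_\infty$-weight below $\eta$ is amplified
exponentially in $Y(t)$, so its coefficient must tend to zero. Thus
$D_\infty$ is allowed for $u'_\infty Y$, and
$\tr f(\gamma_\infty)\ge C(Y)$. Any limit point lies in the closure of
$GL(N)Y$, and by Sec.~\ref{subsec:remove} it is a redefinition of a
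solution of \eref{simple}. Step three now finishes the proof.

\subsection{What one loop gets right}

The one-loop fixed points solve \eref{simple} with $f=\half\gamma^2$.
They are often degenerate, so the usual implicit-function argument does
not show that they survive. Nevertheless, {\it every one-loop fixed
point extends to all orders, with the same superpotential up to a field
redefinition.}

Scale out $\eta$, so that $x=m_0(Y)$ obeys $x\cdot Y=Y$. Let $\SS$ now
consist of all hermitean $A$ with $A\cdot Y=0$, and let $K$ be the
corresponding group. Choose $\gamma$ to minimize $\tr f$ on the affine
space $\eta/3+\SS$. Then $\tr A\tau=0$ on $\SS$. The minimum is unique,
hence $K$-invariant, so $\gamma-\eta/3$ is central in $\SS$. Likewise
$x$ minimizes $\tr x^2$ on $1/3+\SS$. Because
$f'(\gamma)=\gamma[1+{\rm order}\,(\eta)]$, both $\gamma/\eta$ and
$\tau/\eta$ tend to $x$ as $\eta\to0$.

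Consider $|gY|^2-\tr x\ln(g^\dagger g)$ on the group of $g$ which
commute with the center of $\SS$. It obeys \eref{growth}. Replacing $x$
by $\tau/\eta$ preserves the invariance under $K_{\bf C}$ and changes
$b$ only slightly, so there is still a minimum. Since $m_0(gY)$ also
commutes with the center of $\SS$, the minimum has $m_0(gY)=\tau/\eta$.
Thus $\sqrt\eta\,gY$ solves \eref{simple}, and
Sec.~\ref{subsec:remove} does the rest.

\subsection{What one loop misses}
\label{subsec:misses}

The converse is false. Take seven fields, with $\omega=e^{2\pi i/3}$ and
\bel{seven}
W=y_1AB^2+y_2BC^2+y_3S\sum_{a=1}^3\Phi_a^2
+y_4B\sum_{a=1}^3\omega^a\Phi_a^2\ .
\ee
Set $\gamma_A=\gamma_0$, $\gamma_B=\gamma_S=\gamma_1$ and
$\gamma_C=\gamma_\Phi=\gamma_2$, with
$\gamma_0+2\gamma_1=\gamma_1+2\gamma_2=\eta$. Let $\lambda_i$ be the
squared norm of the $i$-th term. Since $\sum\omega^a=0$, the matrix
$m_0$ is diagonal, and \eref{simple} reads
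$$
\tau_0=\lambda_1\ ;\quad
\tau_1=2\lambda_1+\lambda_2+\lambda_4=\lambda_3\ ;\quad
\tau_2=2\lambda_2=\frac23(\lambda_3+\lambda_4)\ .
$$
Hence $\tau_1=\tau_0+\tau_2$ and $\lambda_4=\frac32\tau_2-\tau_1$.

At one loop, $(\gamma_0,\gamma_1,\gamma_2)=(1,3,2)\,\eta/7$ and
$\lambda_4=0$. The rule of Sec.~\ref{subsec:which} holds equally for
$f=\half\gamma^2$, and it says that $y_4$ dies away, leaving two
decoupled theories. But \eref{fdef} gives
$f'\propto\gamma-\gamma^2+{\rm order}\,(\eta^3)$, and so
$$
\gamma_2={2\over7}\,\eta-{4\over343}\,\eta^2+\cdots\ ;\qquad
\lambda_4={\eta^2\over49}+\cdots\ >\ 0\ .
$$
The true endpoint is a coupled fixed point, with $y_4$ of order $\eta$
instead of $\sqrt\eta$. The decoupled one still exists, but there the
last operator in \eref{seven} has dimension
$d-1-16\eta^2/1029+\cdots$, and is slightly relevant. One loop sees a
single fixed point where there are really two.

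No fixed number of loops will cure this. The Appendix shows that {\it
for every $k\ge4$ there are distinct fixed points, joined by a flow,
whose fields have the same dimensions through order $\epsilon^{k-1}$.}

\section{The Zamolodchikov Metric}

\subsection{The metric is a K\"ahler quotient}

So far $\KK$ has been a bookkeeping device, but it also has a physical
meaning. Sit at a generic point of $\MM_\gamma$, and drop any free
fields. A change $\delta Y\in\EE_\gamma$ changes $W$ by an operator $O$,
and the Lagrangian by $\OO=\int d^2\theta\,O$ plus its conjugate. Define
$ds^2$ by $\langle\OO(x)\bar\OO(0)\rangle=ds^2/|x|^{2d}$.

{\it To all orders, the metric is the K\"ahler quotient of $\kappa\KK$:}
\bel{metric}
ds^2=\kappa\,\KK_{I\bar J}\,\delta Y_\perp^I\,\overline{\delta Y_\perp^J}\ ;
\qquad\kappa={d(d-1)\over2\pi^d}\ .
\ee
{\it Here $\delta Y_\perp$ is the part of $\delta Y$ which is
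orthogonal, in the metric $\KK_{I\bar J}$, to the $G_\gamma$ orbit.}

To see this, replace $Y$ at the chiral vertices by
$Y+\lambda(z)\,\delta Y$, with $\lambda$ a chiral source, and work to
first order in $\lambda$. The change in a propagator is
$\int\lambda\langle O\,\Phi\bar\Phi\rangle$. By the superconformal
selection rules, a chiral multiplet of R-charge 2 cannot occur in the
product $\Phi\bar\Phi$. So this correlator is a contact term between
$O$ and $\Phi$, and the propagator is merely multiplied by
$1+\lambda(z)a$, with $a$ a constant matrix commuting with $\gamma$.
Absorb this factor into $\Phi$. The propagators are now unperturbed,
and $\delta Y$ has been shifted along the orbit, to some $\delta Y'$.

Now use the result of Sec.~\ref{subsec:local} with four held points,
the fourth being the vertex which carries $\lambda$. The full chiral
vertex is still local, and equals $V+\lambda(z)\,\delta V$, where
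$\delta V=\delta Y'\,\partial V/\partial Y$. Since the propagators are
unchanged, so is the self-energy. Therefore
$\delta V_{ikl}\bar Y_{jkl}=0$, or
$$
\KK_{I\bar J}\,\delta Y'^I\,\overline{(A\cdot Y)^J}=0
$$
for every generator $A$ of $G_\gamma$. This says
$\delta Y'=\delta Y_\perp$.

Finally, $\langle\bar O\rangle$ is found by joining $\bar O$ to the
full vertex with three full propagators. The coefficient of $\lambda$
is
$$
\langle O(z)\bar O(\bar z)\rangle=
{\langle\delta Y,\delta V\rangle\over4\pi^d\,(X^2)^{d-1}}\ .
$$
The numerator is the Hessian in \eref{metric}, and
$\nabla^2|x|^{2-2d}=2d(d-1)|x|^{-2d}$ supplies the factor $\kappa$.

\subsection{The volume}

The metric depends on all the unknown $c(\Gamma)$, but {\it the volume
depends on none of them.}

The K\"ahler potential of the quotient is $\kappa\min_g\Psi(g)$, with
$\Psi$ as in \eref{Psi}. Compare it with the potential obtained from
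$|Y|^2$. Under $Y\to gY$ the two shift by the same amount, so their
difference is a globally defined function on $\MM_\gamma$. It is
bounded, because $\KK-|Y|^2$ is. Thus the two metrics are in the same
K\"ahler class. As $\MM_\gamma$ is compact, they have the same
volume.\footnote{For smooth $\MM_\gamma$ this is Stokes' theorem. In
general, resolve the singularities and use the theory of Bedford and
Taylor (1982): a bounded change of K\"ahler potential preserves the
total volume, and puts none of it on a subvariety.}

Take $\gamma=\eta/3$, so that $\tau$ is a number. Minimizing
$|gY|^2-\tau\ln|\det g|^2$ over the scale of $g$ leaves
$\frac13N\tau\ln|gY|^2$, with $g\in SL(N)$. This is a multiple of the
Fubini-Study potential. The volume of its quotient is given by the
degree of the variety, which we can read off by counting invariants.
Let $R_k$ be the number of independent $SL(N)$-invariant polynomials of
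degree $k$ in $Y$, and let $p=N(N-1)(N-2)/6$. Then
\bel{volume}
{\rm Vol}\,\MM_{\eta/3}=
\Big[{\pi\kappa N\over3}\,f'\Big({\eta\over3}\Big)\Big]^p\,
\lim_{k\to\infty}{R_k\over k^p}\ ,
\ee
where $k$ runs through sufficiently divisible integers. For $N=4$ the
invariants of degree divisible by 8 are freely generated in degrees
$8,16,24,32,40$, and the volume is $[\pi\kappa f'(\eta/3)/6]^4/2880$.

\subsection{The XYZ line}

For $N=3$ the invariants are freely generated in degrees 4 and 6. The
limit in \eref{volume} is $\frac1{12}$, and we obtain \eref{area}.

We can test this far from four dimensions. In $d=2$ the model is a
${\bf Z}_3$ orbifold of a torus. Its modulus $\rho$ ranges over the
fundamental domain of $SL(2,{\bf Z})$, which has hyperbolic area
$\pi/3$. In our normalization, free-field contractions on the torus give
$ds^2=|d\rho|^2/(2\pi\,{\rm Im}\,\rho)^2$. The exact area is therefore
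$1/(12\pi)$. Meanwhile \eref{area} gives
$$
{2\over24\pi^2}\cdot{2\pi\over\sqrt3}\cdot{\sqrt3\over2}={1\over12\pi}\ .
$$
They agree! In $d=3$ the same formula predicts $1/(12\sqrt3\,\pi^2)$.

Niarchos and Papadodimas (2021) argued that, under certain global
assumptions, such volumes are quantized in units of the central charge
$C_T$. The area \eref{area} is not of that form, since it vanishes with
$\epsilon$ while $C_T$ does not. This is so already at lowest order, so
those assumptions cannot hold here.

\section{Regrets}

The main thing missing is a nonperturbative proof in three dimensions.
The algebra of Secs.~\ref{subsec:manifolds} and \ref{subsec:which} is
valid at $\eta=\half$, where it assigns to every cubic superpotential a
unique candidate fixed point, with dimensions obeying the unitarity
bound. But to show that this candidate is realized I needed the
positivity of $\KK_{I\bar J}$, which I control only at weak coupling. In
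$d=3$ the classification and the volumes are therefore predictions. I
have also left out gauge fields, and I have not asked whether dualities
other than field redefinitions identify further points of $\MM_\gamma$.

\section{Appendix: Fixed Points Which Separate at Order $\epsilon^k$}

Here is the construction promised in Sec.~\ref{subsec:misses}. Fix
$k\ge4$. A {\it chain} has levels $j=0,\dots,k-1$, with $n_j$ fields
$X_{j,a}$ at level $j$, and $n_j\le n_{j+1}$. Its superpotential is
$$
W=\sum_{j=0}^{k-2}y_j\sum_{a=0}^{n_j-1}X_{j,a}\,Q_a(X_{j+1})\ ;\qquad
Q_a(X)=\sum_{b+c\equiv a}X_bX_c\ ,
$$
the congruence being modulo $n_{j+1}$. The matrices of the $Q_a$ are
mutually orthogonal permutation matrices, so $m_0$ is a multiple of the
identity on each level.

Take two chains, with multiplicities $n_j$ and $n'_j$, and couple them by
$$
y\sum_{a=0}^{n_0-1}X_{0,a}\,Q_{n'_0+a}(X'_1)\ .
$$
If $n_0+n'_0\le n'_1$, these $Q$'s have not been used before, and $m_0$
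keeps its form. All the terms have weight $\eta$ if, in both chains,
$$
\gamma_j=\eta\Big(\frac13+q_js\Big)\ ;\qquad q_j=\Big(-\half\Big)^j\ .
$$
Let $\lambda_j$, $\lambda'_j$ and $\lambda$ be the squared norms of the
terms, with the first two set to zero for $j=-1$ and $j=k-1$. Then
\eref{simple} becomes
$$
n_j\tau_j=\lambda_j+2\lambda_{j-1}+\delta_{j0}\lambda\ ;\qquad
n'_j\tau_j=\lambda'_j+2\lambda'_{j-1}+2\delta_{j1}\lambda\ .
$$
Define $E(n)=\sum_jn_jq_j\tau_j$. These equations can be solved for the
$\lambda_j$ and $\lambda'_j$ precisely when
\bel{Econd}
E(n)=\lambda=-E(n')\ .
\ee
We need all the $\lambda$'s to come out positive.

Choose a small rational $s_0\ne0$. Let $\ell_j=3^j$ for $0\le j\le k-2$,
and zero otherwise, and put
$$
n_j=M\,{\ell_j+2\ell_{j-1}\over\frac13+q_js_0}\ ;\qquad n'_j=n_j+e_j\ .
$$
Choose the integers $e_j$ so that $\sum e_jq_j^p=0$ for $p=1,\dots,k-1$,
while $P=\sum e_jq_j^k\ne0$. This is possible, with either sign of $P$,
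because the Vandermonde matrix is invertible. Then take $M$ large and
such that the $n_j$ are integers. The numerators are
$1,5,15,\dots,5\cdot3^{k-3},6\cdot3^{k-3}$, so the required inequalities
among the multiplicities hold.

At leading order in $\eta$, \eref{Econd} is solved by $s=s_0$ and
$\lambda=0$. Then $\lambda_j/\eta=M\ell_j$, and $\lambda'_j/\eta$ differs
from this by an amount independent of $M$, so both are positive. The
leading form of $E(n)+E(n')$ is linear in $s$ with nonzero slope, so the
solution persists for small $\eta$. It remains to find
$\lambda=-\half E(e)$.

Expanding \eref{fdef} in $\eta$, with $\gamma_E$ Euler's constant,
$$
f'=\gamma(1-\gamma)\Big[1+2\eta\Big(\gamma_E
+\sum_{l\ge1}\zeta(2l+1)\gamma^{2l}\Big)\Big]-\eta\gamma
+{\rm order}\,(\eta^2)\ .
$$
For every $p\ge3$ the coefficient of $\gamma^p$ is thus
$b_p\eta+\cdots$, with $b_p\ne0$. By the choice of $e_j$, the sum
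$\sum e_jq_j\gamma_j^p$ vanishes for $p\le k-2$, and equals
$(\eta s)^{k-1}P$ for $p=k-1$. Therefore
$$
\lambda=-\half\,b_{k-1}\,s_0^{k-1}P\,\eta^k+{\rm order}\,(\eta^{k+1})\ .
$$
For one sign of $P$ this is positive, and we have a coupled fixed point.

There is also a decoupled fixed point, with $y=0$. There each chain has
its own value of $s$, fixed by $E(n)=0$ and $E(n')=0$ separately. By
\eref{Econd}, these values differ from the coupled one at order
$\eta^{k-1}$, so the dimensions of the fields first differ at order
$\eta^k$. Any nonzero values of $y$, $y_j$ and $y'_j$ can be brought to
the coupled solution by rescaling the levels. So an arbitrarily small
$y$ drives the decoupled fixed point to the coupled one.

\section{Suggested Reading}

The line of fixed points is in Strassler's lectures (hep-th/0309149),
and the counting behind it in Leigh and Strassler (hep-th/9503121). The
idea that beta functions are D-terms on the space of couplings is due to
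Kol (hep-th/0205141) and to Green {\it et al.}\ (arXiv:1005.3546). The
closest earlier work on these models is Baggio {\it et al.}\
(arXiv:1712.02698). Asnin (arXiv:0912.2529) showed that the metric is
K\"ahler in four dimensions and suggested that its potential is related
to a partition function. Chang and Yin (arXiv:1002.0568) computed its
first correction in Chern-Simons-matter theories. Its K\"ahler class is
discussed by Niarchos and Papadodimas (arXiv:2112.11425), and the
two-dimensional model by Lerche, L\"ust and Warner (1989).

The extremization principles are those of Intriligator and Wecht (2003),
Jafferis (2010), and Giombi and Klebanov (arXiv:1409.1937); Minahan
(2015) obtained $\tilde F$ by continuing localization formulas in $d$.
Kutasov (2003) proposed that the Lagrange multipliers in such problems
are the couplings, which is how they appear in \eref{simple}.
Fraser-Taliente and Wheater (arXiv:2412.10499) derived
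$\tilde F$-extremization from Dyson's equation in large-$N$ theories
where only the first skeleton survives. Skeleton equations at fixed
points go back to Migdal and Polyakov, and to Vasil'ev, Pis'mak and
Honkonen (1981); Ferreira and Gracey (hep-th/9712138, hep-th/9712140)
applied them to the Wess-Zumino model. The four-dimensional Ward
identities for chiral correlators, and their contact terms, are in
Osborn (hep-th/9808041) and in Pickering and West (hep-th/9904076). For
the selection rules in general $d$, see Bobev, El-Showk, Maz\'a\v c and
Paulos (2015).

The quotient theorem is in King, Quart.\ J.\ Math.\ {\bf 45} (1994) 515;
Heinzner and Loose, Geom.\ Funct.\ Anal.\ {\bf 4} (1994) 288; and
Teleman, Int.\ J.\ Math.\ {\bf 15} (2004) 183. Mostow's decomposition is
in Mem.\ Amer.\ Math.\ Soc.\ {\bf 14} (1955). For a quadratic cost, the
rule of Sec.~\ref{subsec:which} is the theory of optimal degenerations
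of Kempf (1978), Kirwan (1984) and Ness (1984). Related minimax theorems
for general convex functions have been proved by Hirai (2025) and by
Sakabe, Do\u gan and Walter (arXiv:2601.21553), so I claim no novelty
for that kind of duality, only for showing that it governs these flows.
Degenerations of a superpotential were used to detect accidental
symmetries by Bertolini, Melnikov and Plesser (arXiv:1405.4266), and
Collins, Xie and Yau (2016) proposed a similar role for the stability of
chiral rings.

\end{document}
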